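# Speed Limits to Network Synchronization for Arbitrary Rise Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast inhibitory pulse-coupled oscillators with an arbitrary concave rise function synchronize on asymmetric random networks of in-degree $k$. In general this problem has no single stability matrix. We derive an exact formula for the synchronization time in the large-network limit and show that it always exceeds $2/\ln k$. Integrate-and-fire units are optimal, whereas for Mirollo–Strogatz units the time grows exponentially with the coupling strength. We also prove that the synchronization time stays bounded as the network grows, for the full nonlinear dynamics, at all times, and for all perturbations up to a fixed size. This bound survives arbitrary time dependence of the interaction weights, provided they stay bounded away from zero.

---

Networks of neurons, pacemaker cells and clocks coordinate their activity by exchanging pulses [1,2]. Whether they can maintain synchrony depends not only on its stability but also on how quickly it is restored. How much of this speed is fixed by the wiring, and how much by the units?

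Timme, Wolf and Geisel [3] addressed this question for integrate-and-fire oscillators with $k$ random inputs each. From random matrix theory they predicted a synchronization time that stays bounded as the network grows and never falls below $2/\ln k$, and they stated that other rise functions behave similarly. The underlying eigenvalue law has since been proved for random regular digraphs and related ensembles, from above by Coste [4] and from below by He and Huang and by Bordenave and Zhu [5]. These results concern a single matrix. For a general rise function, however, the stability matrix depends on the order in which pulses arrive and changes along a trajectory [6,7]. Synchrony is then known to be asymptotically stable on strongly connected networks [8], but eigenvalues do not give its speed. The standard contraction argument waits for influence to cross the whole network, and bounds the synchronization time only by a power of the network size.

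In this Letter, we obtain the speed of synchronization for arbitrary concave rise functions. We find an exact large-network formula that contains the one of Ref. [3], and we prove upper bounds on the synchronization time that are independent of network size. The speed limit turns out to be universal, but the saturation of the speed at strong coupling is not.

We use the model of Ref. [3]. Each of $N$ oscillators draws its set $\mathrm{Pre}(i)$ of $k\ge2$ inputs independently and uniformly from the other oscillators, and $\mathrm{Post}(j)=\{i:j\in\mathrm{Pre}(i)\}$. Phases grow at unit rate. At phase $1$ an oscillator fires and is reset to $0$. After a delay $\tau\in(0,1)$, its pulse maps the phase of each recipient to
$$H(\phi)=U^{-1}\big(U(\phi)+\varepsilon/k\big),\qquad\varepsilon<0 .$$
The rise function $U$ is $C^2$, with $U'>0$, $U''<0$, $U(0)=0$, $U(1)=1$ and range $(-\infty,1]$. The synchronous state has period $T=\tau+1-U^{-1}(U(\tau)+\varepsilon)$. All parameters are fixed as $N\to\infty$, and "w.h.p." means with probability tending to one.

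Let oscillator $i$ fire at the times $nT+x_i(n)$. We measure the distance from synchrony by
$$D(n)=\max_ix_i(n)-\min_ix_i(n),\qquad \Delta(n)=D(n)/D(0),$$
which agrees with the distance used in Ref. [3] up to a factor of two. The synchronization time is $\tau_{\rm syn}=-1/\ln\lambda$, where $\lambda=\limsup_n\Delta(n)^{1/n}$.

Fix $D_0<\min(\tau,1-\tau)$ and suppose $D(n)\le D_0$. Then oscillator $i$ fires at some time $t_i$ and receives its pulses at times $s_1\le\dots\le s_k$ before it fires again, at
$$s_k+1-H\big(\cdots H(H(s_1-t_i)+s_2-s_1)\cdots+s_k-s_{k-1}\big).$$
Let $h_m$ be the value of $H'=U'/(U'\circ H)\in(0,1)$ at the $m$th pulse. The new firing time has derivative $h_1\cdots h_k$ with respect to $t_i$ and $(1-h_m)h_{m+1}\cdots h_k$ with respect to $s_m$. These derivatives are positive and sum to one. Integrating along the segment from $0$ to $x(n)$, on which the arrival order is constant, gives exactly
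$$x(n+1)=P(n)x(n),\qquad P_{ij}(n)\ \begin{cases}\ge\alpha,& j\in\mathrm{Pre}(i)\cup\{i\},\\ =0,&\text{otherwise},\end{cases}\tag{1}$$
with $P(n)$ row-stochastic. All phases involved lie in a compact set, so $\alpha>0$ depends only on $U,\varepsilon,\tau,k,D_0$. In particular $D(n)$ never increases, and (1) holds for all $n$.

To first order, (1) becomes the map of Refs. [6,7],
$$(Fx)_i=A_0x_i+L\big((x_j)_{j\in\mathrm{Pre}(i)}\big),\qquad L(u)=\sum_{m=1}^kw_mu_{(m)}.\tag{2}$$
Here $u_{(1)}\le\dots\le u_{(k)}$ are the sorted entries of $u$, and $A_0=p_0$, $w_m=p_m-p_{m-1}>0$, with
$$p_m=\frac{U'(U^{-1}(U(\tau)+m\varepsilon/k))}{U'(U^{-1}(U(\tau)+\varepsilon))}.$$
Thus $\sum_mw_m=1-A_0$. The map $F$ is monotone and positively homogeneous, commutes with uniform shifts, and does not expand the maximum norm. It is linear only if all $w_m$ are equal, as they are for integrate-and-fire units.

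We prove four statements. The first two concern small random perturbations, that is, the map (2) with independent standard Gaussian $x_i(0)$.

**(i)** *For each $n$, $\Delta(n)$ converges in probability as $N\to\infty$. Its limit decays with the synchronization time*
$$\tau_{\rm syn}=-\frac1{\ln(A_0+r)},\qquad r=\max_{\|u\|_2=1}|L(u)|.\tag{3}$$
*One has $r\ge(1-A_0)/\sqrt k$, with equality only if all $w_m$ are equal. Hence $\tau_{\rm syn}>2/\ln k$ for every rise function. If $w_m$ is monotone in $m$, then $r=\|w\|_2$.*

**(ii)** *There are deterministic numbers $v_n$ and $c=c(k)>0$ such that the empirical variance of the $x_i(n)$ is w.h.p. $(1+o(1))v_n$, uniformly for $n\le c\ln N$. The rate $\lambda_{\rm rms}=\limsup_n v_n^{1/2n}$ satisfies*
$$A_0+\max\Big\{\frac{1-A_0}{\sqrt k},\,w_1,\,w_k\Big\}\le\lambda_{\rm rms}\le A_0+\|w\|_2 .\tag{4}$$

The other two hold for the exact dynamics, for all times, and for all perturbations with $D(0)\le D_0$.

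**(iii)** *For every $k\ge2$ and $\alpha>0$ there is $\tau_*=\tau_*(k,\alpha)<\infty$ such that, w.h.p., every sequence of stochastic matrices of the form (1) and every initial vector satisfy*
$$D(n)\le 2N e^{-n/\tau_*}D(0)\qquad\text{for all }n.\tag{5}$$
*In particular $\tau_{\rm syn}\le\tau_*$, independently of $N$.*

**(iv)** *There are absolute constants $C,k_0$ such that for $k\ge k_0$, w.h.p., every trajectory of the oscillator network satisfies*
$$\limsup_{n\to\infty}\Delta(n)^{1/n}\le A_0+C(\ln k)^{3/2}\sqrt k\,\max_mw_m .\tag{6}$$

For equal weights, (3) and both sides of (4) reduce to the large-$N$ prediction of Ref. [3]. Whenever the weights are comparable, (6) reproduces its radius $(1-A_0)/\sqrt k$ up to logarithms. The directedness of the network matters for (5): on undirected expanders, weights with bounded local ratios can make the spectral gap polynomially small in $N$ [9].

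We begin with (i). Draw an edge $i\to j$ whenever $j\in\mathrm{Pre}(i)$, so that edges point against the pulses. The value $x_i(n)$ depends only on the vertices reachable from $i$ in at most $n$ steps. Except with probability $O(k^{2n}/N)$, these form a $k$-ary tree. Let $X_n(h)$ be the value at the root after $n$ iterations of (2) on the tree, starting from $h$. Related tree recursions are studied as hierarchical sequences [10]. The limit theorems there that give rates assume smoothness, which $L$ lacks. Put
$$M_n^\pm=\max_{\|h\|_2\le1}\pm X_n(h).$$

We claim that $\max_ix_i(n)/\sqrt{2\ln N}\to M_n^+$ in probability. Fix a small $\eta>0$. By the $\chi^2$ tail bound and a union bound, w.h.p. the initial data have Euclidean norm at most $\sqrt{(2+\eta)\ln N}$ on every neighborhood. Homogeneity then gives the upper bound at vertices with a tree neighborhood. The expected number of other vertices is bounded, and their values are bounded in probability.

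For the lower bound, w.h.p. all $|\mathrm{Post}(j)|\le\ln N$, so a greedy choice gives $N^{1-o(1)}$ disjoint tree neighborhoods. Let $h$ attain $M_n^+$. Independently on each of these trees, the data lie within distance $1$ of $\sqrt{(2-\eta)\ln N}\,h$ with probability at least $N^{-1+\eta/2-o(1)}$. This happens on some tree w.h.p., which proves the claim. Treating the minimum in the same way gives $\Delta(n)\to(M_n^++M_n^-)/2$.

Let $r_+=\max_{\|u\|_2=1}L(u)$. By monotonicity it is attained at some $u\ge0$. The $k$ subtrees of the root are disjoint. If $h^{(1)},\dots,h^{(k)}$ are the restrictions of a unit vector $h$ to them, then
$$X_{n+1}(h)\le A_0M_n^++M_n^+L\big(\|h^{(1)}\|_2,\dots,\|h^{(k)}\|_2\big)\le(A_0+r_+)M_n^+ .$$
Conversely, let $h$ vanish except at depth $d$, and equal $u_{c_1}\cdots u_{c_d}$ at the vertex with address $(c_1,\dots,c_d)$. Then $\|h\|_2=1$. At all times the values of any $k$ siblings form a nonnegative multiple of $u$, so $X_n(h)=\binom ndA_0^{n-d}r_+^d$. Choosing the best $d$ gives
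$$\frac{(A_0+r_+)^n}{n+1}\le M_n^+\le(A_0+r_+)^n .$$
The same argument applied to $-L(-u)$ controls $M_n^-$, and (3) follows.

A constant vector $u$ gives $r\ge(1-A_0)/\sqrt k$. If the weights are unequal, then $w_1+\dots+w_m\neq m(1-A_0)/k$ for some $m$. The increasing step vector $z$ with zero sum and a jump after entry $m$ then has $L(z)\ne0$. Choose the sign in $u=\pm(1,\dots,1)+\eta z$ to be that of $L(z)$. Then $|L(u)|=1-A_0+\eta|L(z)|$ while $\|u\|_2=\sqrt k+O(\eta^2)$, so the inequality is strict. Finally, $r\le\|w\|_2$ by the Cauchy–Schwarz inequality. For monotone weights, equality is attained at $u=w/\|w\|_2$ or $u=-w/\|w\|_2$. This proves (i).

The maximum norm is sensitive to the tails of the initial data. Statement (ii) shows that typical oscillators obey the speed limit as well. Let $v_n=\operatorname{Var}X_n$ for Gaussian data on the tree.

Adding $t$ to all initial values at depth $d$ shifts each group of siblings uniformly. It therefore adds exactly $tB_d$ to $X_n$, where $B_d=\binom ndA_0^{n-d}(1-A_0)^d$. By Gaussian integration by parts, $B_d$ is the covariance of $X_n$ with the sum of those $k^d$ initial values. The Bessel and Cauchy–Schwarz inequalities give a bound of Cramér–Rao type,
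$$v_n\ge\sum_{d=0}^nB_d^2k^{-d}\ge\frac1{n+1}\Big(A_0+\frac{1-A_0}{\sqrt k}\Big)^{2n}.\tag{7}$$
The middle expression is exactly the variance for equal weights. At given $A_0$, integrate-and-fire units thus minimize the variance in every period.

Sorting does not increase Euclidean distances, so $L$ has Lipschitz constant at most $\|w\|_2$. Since the subtrees are disjoint, induction shows that $X_n$ has Lipschitz constant at most $(A_0+\|w\|_2)^n$. The Gaussian Poincaré inequality [11] gives the upper bound in (4).

On the network, the neighborhoods of two given vertices are disjoint trees except with probability $O(k^{2n}/N)$. Also, $|x_i(n)|$ is at most the largest of $O(k^n)$ Gaussian moduli. The first two empirical moments therefore differ from their tree values by $k^{O(n)}/N$ in mean square. By (7), the resulting errors are negligible compared with $v_n$, uniformly for $n\le c\ln N$.

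To complete (4) we show $\lambda_{\rm rms}\ge A_0+w_k$. The bound with $w_1$ follows by changing signs. Suppose instead that $\lambda_{\rm rms}<\nu<A_0+w_k$, and note that $\nu<1$. By (2), $|\mathbb EX_{n+1}-\mathbb EX_n|\le k\sqrt{v_n}$, so the means converge. After subtracting their limit from all data, we have
$$(\mathbb EX_n^2)^{1/2}=O(\nu^n).\tag{8}$$
Choose $\ell$ and $d$ with $g=\binom\ell dA_0^{\ell-d}w_k^d>\nu^\ell$. This is possible because the largest such term is at least $(A_0+w_k)^\ell/(\ell+1)$. If the data equal $y\ge0$ at one vertex of depth $d$ and vanish elsewhere, then $X_\ell=gy$.

Take vertices $z_0,\dots,z_R$, where $z_R$ is the root and $z_s$ lies $d$ levels below $z_{s+1}$. Let $\tilde x$ be the solution whose initial value at $z_0$ is raised by $a>0$, so that $\tilde x\ge x$. Let $Y_s$ be the largest $|x_j(s\ell)|$ within $\ell$ levels below $z_{s+1}$, including $z_{s+1}$. Monotonicity gives
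$$\tilde x_{z_{s+1}}((s+1)\ell)\ge g\,\tilde x_{z_s}(s\ell)-Y_s\qquad\text{whenever }\tilde x_{z_s}(s\ell)\ge0 .$$
By (8), $Y=Y_0+\sum_{s<R}g^{-s-1}Y_s$ has a mean bounded independently of $R$. Fix $a$ so large that $Y\le a/2$ with probability at least $1/2$. On that event, induction gives $\tilde x_{z_R}(R\ell)\ge g^Ra/2$.

The shifted Gaussian law has a density with second moment $e^{a^2}$ relative to the original one. By Cauchy–Schwarz, $X_{R\ell}\ge g^Ra/2$ therefore has probability at least $e^{-a^2}/4$ without the shift. This contradicts (8) for large $R$, and proves (ii).

After about $\ln N$ periods the tree picture fails, and the matrices $P(n)$ become correlated with the network. To prove (iii) we therefore use three properties of the graph alone, each of which holds w.h.p.

First, *small sets are sparse*. The expected number of sets of $s=\sigma N$ vertices containing at least $m\ge s$ edges is at most
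$$\binom Ns\binom{ks}m\sigma^m\le(e/\sigma)^s(ek\sigma)^m .$$
Summing over $s$ shows that for each $\eta\in(0,1]$ there is $\delta_0>0$ such that every set $S$ with $|S|\le\delta_0N$ contains at most $(1+\eta)|S|$ edges. For $\eta=1$ and $k\ge41$ one may take $\delta_0=k^{-3}$. Taking $m=s+1$ shows that directed cycles of length at most $\ln\ln N$, which we call short, are vertex-disjoint.

We use the fractional form of Hakimi's orientation theorem [12], a consequence of max-flow min-cut. If every subset $S$ of a vertex set $W$ contains at most $(1+\eta)|S|$ edges, then each edge $e$ within $W$ can be split into shares $a(e),b(e)\ge0$ with $a(e)+b(e)=1$ such that
$$\sum_{e\text{ leaving }v}a(e)+\sum_{e\text{ entering }v}b(e)\le1+\eta\qquad(v\in W).\tag{9}$$
This applies to every $W$ with $|W|\le\delta_0N$.

Second, *one side of every partition is easily reached*. For each $\delta'>0$ there is $\ell'$ such that, for every $S$, either $S$ or its complement can be reached within $\ell'$ steps from all but $\delta'N$ vertices.

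Suppose this fails. The sets of vertices that cannot reach $S$ within $t$ steps decrease with $t$. For some $t<\ell'$, at most $N/\ell'$ vertices are lost in the next step. This gives a set of more than $\delta'N$ vertices, disjoint from $S$, in which all but $N/\ell'$ members have all their inputs inside the set. The complement of $S$ gives a second such set, disjoint from the first.

Since $k\ge2$, the expected number of such sets of size $\sigma N$ is at most
$$\exp\big\{N\,[\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)+\zeta]\big\},$$
where $\zeta\to0$ as $\ell'\to\infty$, uniformly in $\sigma\ge\delta'$. The function $\sigma\ln\sigma-(1-\sigma)\ln(1-\sigma)$ is strictly convex on $[0,1/2]$ and vanishes at both ends. For large $\ell'$ this excludes $\sigma\le0.49$. Otherwise both sets have $\sigma\in[0.49,0.51]$. The expected number of such pairs is at most $(3\cdot0.51^{1.96}e^\zeta)^N$, which tends to zero because $3\cdot0.51^{1.96}<0.81$.

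Third, *large degrees can be compensated by weights*. This is needed because $d_j=|\mathrm{Post}(j)|$ is unbounded, and it plays the role of degree regularization in spectral graph theory [13]. For each $\kappa\in(0,1]$ there are numbers $\pi_j\ge1$ such that, with $\Lambda=7k/\kappa$,
$$\pi_i\le e^\kappa\pi_j\ \ (i\to j),\qquad\pi_j+\sum_{i\in\mathrm{Post}(j)}\pi_i\le\Lambda\pi_j,\qquad\sum_j(\pi_j^2-1)\le e^{-k}N.\tag{10}$$
To construct them, give the edge $i\to j$ the score $d_j-5k$, or the score $-5k$ if it lies on a short cycle. Let $\ln\pi_j$ be $\kappa/(5k)$ times the largest total score of a self-avoiding path ending at $j$, the empty path included.

Let $Z_m$ be the sum of $\exp\sum_{l=1}^m(d_{v_l}-5k)$ over all self-avoiding paths $v_0\to\dots\to v_m$. Condition on one such path and reveal the other edges one at a time. There are at most $kN$ of them, and each enters $\{v_1,\dots,v_m\}$ with conditional probability at most $m/(N-k)$. For large $N$, therefore,
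$$\mathbb EZ_m\le N\Big(\frac{kN}{N-1}\Big)^me^{m+2km-5km}\le Ne^{-2km}.$$
The same calculation bounds the expected number of $m$-cycles with positive score by $e^{-2km}$. Short cycles have negative score, so w.h.p. no cycle has positive score.

Extending an optimal path by one edge, and erasing a cycle if one forms, now gives $\pi_i\le e^\kappa\pi_j$ on every edge. On edges outside short cycles it gives $\pi_i\le e^{\kappa-\kappa d_j/(5k)}\pi_j$. At most one edge entering $j$ lies on a short cycle. The left side of the second inequality in (10) is thus at most $(1+e+5k/\kappa)\pi_j\le\Lambda\pi_j$.

For the third inequality, note that $\sum_j(\pi_j^2-1)\le\sum_{m\ge1}Z_m$, and that this sum has mean below $e^{-k}N/2$. For fixed $m$, resampling one input set changes $Z_m$ by at most $e^{O(\max_j d_j)}$, the maximum being taken over both graphs. This has second moment $N^{o(1)}$, because each $d_j$ has bounded exponential moments of every order. The Efron–Stein inequality [11] gives $\operatorname{Var}Z_m\le N^{1+o(1)}$. Apply Chebyshev's inequality to the terms with $m\le M$ and Markov's inequality to the rest, and let $M\to\infty$ after $N\to\infty$. This proves (10).

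The central step is that no choice of matrices can sustain a perturbation on a small set. Take $\kappa=\alpha/4$ and $p=16(\ln\Lambda/\alpha)^2\ge2$, and write
$$\pi(S)=\sum_{j\in S}\pi_j,\qquad\|y\|^p=\frac1N\sum_j\pi_j|y_j|^p .$$
We show that *there are $\ell$ and $\delta\in(0,1)$, depending only on $k$ and $\alpha$, such that every product $Q$ of $\ell$ matrices of the form (1) obeys*
$$\|Qy\|\le\tfrac12\|y\|\qquad\text{if }y\ge0\text{ and }\pi(\operatorname{supp}y)\le\delta N.\tag{11}$$
We use the following consequence of Hölder's inequality. If a nonnegative matrix $Q$ has row sums at most $R_1$ and satisfies $\sum_i\pi_iQ_{ij}\le R_2\pi_j$, then its norm is at most $R_1^{1-1/p}R_2^{1/p}$. In particular, each $P(n)$ has norm at most $\Lambda$.

Given $\ell$, put $\eta=1/(4\ell)$ and $\delta=\delta_0\Lambda^{-\ell}$. Let $W$ consist of the vertices that reach $\operatorname{supp}y$ within $\ell$ steps. By (10), $|W|\le\delta_0N$, so (9) applies. For an edge $e$ entering $v$ and an edge $f$ leaving $v$, it yields
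$$\sum_{f'\text{ leaving }v}a(f')\le a(e)+\eta,\qquad\sum_{e'\text{ entering }v}b(e')\le b(f)+\eta .\tag{12}$$
Call a walk in $W$ of length at most $\ell$ a *head* if all its edges have $a\ge1/4$, and a *tail* if all its edges have $b\ge1/4$.

Sum $a(\text{last edge})$ over all heads of a given length from a given vertex. This sum is at most $1+\eta$ for length one. By (12) it grows by at most a factor $1+4\eta$ per step, so it never exceeds $e$. Hence *at most $11$ heads of each length start at any vertex*. In the same way, *at most $11$ tails of each length end at any vertex*.

By (12), $a$ increases by at most $\eta\ell=1/4$ along a walk of length at most $\ell$. Cutting after the last edge with $a\ge1/2$ therefore writes every such walk as a head followed by a tail, either of which may be empty.

Now $Q_{ij}$ is the probability that a time-inhomogeneous Markov chain goes from $i$ to $j$ in $\ell$ steps. Classify its trajectories by the walk they trace, ignoring the steps at which the chain stays put. Since $k\ge2$, at each step the chain leaves any prescribed route with probability at least $\alpha$. A given walk is thus the complete trace with probability at most $e^{-\alpha\ell}$. Likewise, each move follows a prescribed edge with conditional probability at most $1-\alpha$. The trace thus begins with a given walk of length $m$ with probability at most $e^{-\alpha m}$.

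Let $m=\lfloor\alpha\ell/(4\ln\Lambda)\rfloor$. Keep only the columns of $Q$ in $\operatorname{supp}y$, and write the result as $Q'+Q''$, where $Q'$ collects the traces whose head is longer than $m$. For $Q'$, the count of heads and (10) give
$$R_1\le11e^{-\alpha^2\ell/(4\ln\Lambda)},\qquad R_2\le\Lambda^\ell .$$
By the choice of $p$, its norm is at most $11e^{-\alpha^2\ell/(16\ln\Lambda)}$.

For $Q''$ we have $R_1\le1$. At most $11(\ell+1)$ tails end at $j$, and each starts at a vertex of weight at most $e^{\kappa\ell}\pi_j$. Summing over the preceding heads of length at most $m$ costs a factor $\Lambda^m$. Hence
$$R_2\le11(\ell+1)e^{-\alpha\ell}e^{\kappa\ell}\Lambda^m\le11(\ell+1)e^{-\alpha\ell/2}.$$
Both norms tend to zero as $\ell\to\infty$, which proves (11).

We now trap most oscillators in a shrinking interval, in the manner of De Giorgi's oscillation method. For an interval $I$, set
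$$y_i=\operatorname{dist}(x_i,I),\qquad\Phi=|I|+K\|y\|,\qquad K=8\delta^{-1/p}.$$
Choose $\delta'$ with $K(2\delta')^{1/(2p)}\le1/2$, and take the corresponding $\ell'$ from the second property. Put $\gamma=\alpha^{\ell'}/2$ and $\omega=\gamma\Lambda^{-\ell'}/4$. There are two cases.

If $K\|y\|>\omega|I|$, widen $I$ on both sides by $\delta^{-1/p}\|y\|$. By Markov's inequality, the new distance vector satisfies the support condition in (11). The distance to an interval is a convex function, so after $\ell$ periods the norm of the distance vector is at most $\|y\|/2$. The new value of $\Phi$ is at most
$$|I|+\tfrac14K\|y\|+\tfrac12K\|y\|\le(1-\omega/8)\Phi .$$

If $K\|y\|\le\omega|I|$, project the $x_i$ onto $I$ and divide the vertices according to the half of $I$ in which they land. One class, say the lower one, is reached within $\ell'$ steps from all vertices outside a set $E$ with $|E|\le\delta'N$. Since the chain may also stay put, it is in that class after exactly $\ell'$ steps with probability at least $\alpha^{\ell'}$.

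Remove a length $\gamma|I|$ from the top of $I$, and let $Q$ be the product of the next $\ell'$ matrices. After these $\ell'$ periods, the distance vector is at most $\gamma|I|\mathbf 1_E+Qy$. By (10) and Cauchy–Schwarz, $\|\mathbf 1_E\|^p\le\sqrt{2\delta'}$. The new value of $\Phi$ is therefore at most
$$(1-\gamma)|I|+\tfrac12\gamma|I|+\Lambda^{\ell'}K\|y\|\le(1-\gamma/4)|I|\le(1-\omega/8)\Phi .$$

In both cases $\Phi$ falls by a fixed factor within $\max(\ell,\ell')$ periods. Initially we may take $\Phi=D(0)$, and always $D\le|I|+2N^{1/p}\|y\|\le N\Phi$. As $D(n)$ is nonincreasing, (5) follows with $\tau_*=8\max(\ell,\ell')/\omega$.

This constant is far from optimal, because the proof allows arbitrary matrices. To obtain (6) we use that all oscillators apply the same rule (2). Take $\kappa=1$ in (10), let $\mu$ be the probability measure proportional to $\pi$, and define
$$\psi(S)=\sqrt{\mu(S)(1-\mu(S))},\qquad V(x)=\int\psi(\{i:x_i>t\})\,dt .$$
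As a concave function of a measure, $\psi$ is submodular. Its Lovász extension $V$ is therefore convex [14], and is a seminorm vanishing exactly on constant vectors.

Every $x$ is a constant plus a nonnegative combination of the indicators of its nested level sets. Both $V$ and $L$ are additive along this decomposition, so it suffices to estimate $V(L\mathbf 1_S)$, with $L$ applied at every vertex. Writing $c_i=|\mathrm{Pre}(i)\cap S|$, we have
$$V(L\mathbf 1_S)=\sum_{m=1}^kw_{k+1-m}\,\psi(\{c\ge m\}).$$
For any integer $c_0\in[0,k]$, the Cauchy–Schwarz inequality gives
$$\sum_m\psi(\{c\ge m\})\le2\sum_{j=1}^k\mu(|c-c_0|\ge j)^{1/2}\le2\sqrt{1+\ln k}\;\big\langle(c-c_0)^2\big\rangle^{1/2},\tag{13}$$
where $\langle\cdot\rangle$ is the average under $\mu$. The left side is unchanged when $S$ is replaced by its complement, so we may assume $\mu(S)\le1/2$. We claim that w.h.p. every such $S$ admits a $c_0$ with
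$$\big\langle(c-c_0)^2\big\rangle\le Ck(\ln k)^2\mu(S).\tag{14}$$
Here and below, $C$ denotes absolute constants and $k$ is large.

If $\mu(S)\le k^{-5}$, then $W=S\cup\mathrm{Post}(S)$ has at most $k^{-3}N$ vertices, so (9) holds with $\eta=1$. The shares $b(e)$ of the edges from $i$ into $S$ sum to at least $c_i-2$. Together with (10), this gives
$$\langle(c-2)_+\rangle\le2e\,\mu(S),\qquad\langle c\rangle\le7k\,\mu(S).$$
Since $c^2\le2c+k(c-2)_+$, (14) holds with $c_0=0$.

Now let $\mu(S)>k^{-5}$. By (10), $\mu$ is within $e^{-k}$ of the uniform measure in total variation. Thus $\sigma=|S|/N$ is within a factor of two of $\mu(S)$, and $\sigma\ge k^{-6}$. For a fixed set $S$, the variables $Y_i=(c_i-k\sigma)^2/k$ are independent. For large $N$ they satisfy $\mathbb EY_i\le2\sigma$ and, by Hoeffding's inequality, $\Pr(Y_i>t)\le2e^{-t}$. Using $e^z\le1+ze^z$ and splitting at $Y_i=20\ln k$ gives
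$$\mathbb Ee^{Y_i/\ln k}\le1+2e^{20}\sigma+O(k^{-9})\le e^{C\sigma}.$$
There are at most $e^{7\sigma N\ln k}$ sets of size $\sigma N$. By Chernoff's bound, w.h.p. all sets with $\sigma\ge k^{-6}$ satisfy $N^{-1}\sum_iY_i\le C\sigma(\ln k)^2$. Passing to the average under $\mu$ adds at most $ke^{-k}$. If $c_0$ is the integer nearest to $k\sigma$, then $|c_i-c_0|\le2|c_i-k\sigma|$, and (14) follows.

By (13) and (14), $F$ multiplies $V$ by at most the right side of (6). For the exact dynamics, $D(n)\to0$ by (5), and $x(n+1)=Fx(n)+o(D(n))$. At fixed $N$ the seminorms $D$ and $V$ are equivalent, so (iv) is proved.

These results have an unexpected consequence for the rise function of Mirollo and Strogatz [2], $U(\phi)=b^{-1}\ln[1+(e^b-1)\phi]$ with $b>0$. Here $H$ is affine with slope $q=e^{-b|\varepsilon|/k}$. The map (2) is then exact for $D\le D_0$, with $A_0=q^k$ and $w_m=(1-q)q^{k-m}$. Equation (3) becomes
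$$e^{-1/\tau_{\rm syn}}=e^{-b|\varepsilon|}+\sqrt{\big(1-e^{-2b|\varepsilon|}\big)\tanh\frac{b|\varepsilon|}{2k}}\;.\tag{15}$$
The right side tends to one for weak and for strong coupling, so there is an optimal coupling strength. As $q\to0$, both $A_0+w_k$ and $A_0+\|w\|_2$ equal $1-q+O(q^2)$. Hence (3) and both sides of (4) give the same law,
$$\tau_{\rm syn}=e^{b|\varepsilon|/k}+O(1)\qquad(|\varepsilon|\to\infty).\tag{16}$$
Instead of saturating as in Ref. [3], the synchronization time diverges exponentially. The last pulse dominates the response, so a late oscillator passes its lateness on almost undiminished. At the intermediate coupling $b|\varepsilon|=\ln k$, by contrast, (6) gives $\tau_{\rm syn}\le(2+o(1))/\ln k$ as $k\to\infty$, for all trajectories. At that coupling these units are asymptotically as fast as the speed limit.

The order of limits in (16) is essential. On a fixed strongly connected aperiodic network, the map at $q=0$ takes the maximum over the inputs. It synchronizes exactly after some number $n_0$ of periods, as in the strong-reset model of Ref. [15]. For $q>0$ each step differs from this map by at most $qD$, so $D(n_0)\le2n_0qD(0)$ and $\tau_{\rm syn}\to0$ as $q\to0$. Thus no speed limit holds on every finite network uniformly in the coupling.

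In conclusion, we have extended the theory of synchronization speed from integrate-and-fire units to all concave rise functions. In the large-network limit, the spectral radius of the random matrix is replaced by the norm $r$ of the rank-ordered response, and no rise function beats the time $2/\ln k$. On finite random networks, the synchronization time of the full nonlinear dynamics is w.h.p. bounded independently of $N$.

Two questions remain open. Our lower bounds take $N\to\infty$ before $n\to\infty$, and for unequal weights we have not proved a matching lower bound in the opposite order. The exact value of $\lambda_{\rm rms}$ within (4) is also unknown. The bound (5), on the other hand, uses nothing but the form (1). It therefore applies equally to other averaging and consensus processes on these networks, however their weights depend on time or on the state.

---

[1] S. H. Strogatz, Nature **410**, 268 (2001).

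[2] R. E. Mirollo and S. H. Strogatz, SIAM J. Appl. Math. **50**, 1645 (1990).

[3] M. Timme, F. Wolf, and T. Geisel, Phys. Rev. Lett. **92**, 074101 (2004); arXiv:cond-mat/0306512.

[4] S. Coste, Ann. Inst. H. Poincaré Probab. Statist. **57**, 644 (2021); arXiv:1708.00530.

[5] Y. He and J. Huang, arXiv:2609.05297; C. Bordenave and Y. Zhu, arXiv:2611.07104.

[6] M. Timme, F. Wolf, and T. Geisel, Phys. Rev. Lett. **89**, 258701 (2002).

[7] M. Timme, T. Geisel, and F. Wolf, Chaos **16**, 015108 (2006).

[8] M. Timme and F. Wolf, Nonlinearity **21**, 1579 (2008).

[9] S. Olesker-Taylor, T. Sauerwald, and J. Sylvester, arXiv:2412.13109.

[10] I. Ya. Shneiberg, Theory Probab. Appl. **31**, 137 (1987); D. Li and T. D. Rogers, Ann. Appl. Probab. **9**, 1175 (1999); L. Goldstein, Ann. Appl. Probab. **14**, 1950 (2004).

[11] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, Oxford, 2013).

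[12] S. L. Hakimi, J. Franklin Inst. **279**, 290 (1965).

[13] U. Feige and E. Ofek, Random Struct. Algorithms **27**, 251 (2005); C. M. Le, E. Levina, and R. Vershynin, Random Struct. Algorithms **51**, 538 (2017).

[14] L. Lovász, in *Mathematical Programming: The State of the Art* (Springer, Berlin, 1983), p. 235.

[15] J. Nishimura and E. J. Friedman, Phys. Rev. Lett. **106**, 194101 (2011).
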